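\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Permutation modules with one relation]{On the indecomposability of permutation modules with one relation over finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min\'a\v{c}, Schultz and Swallow gave sufficient conditions for the indecomposability of the modules $X_{\ba,d,m}$, which occur as exceptional summands in the power classes of cyclic $p$-extensions. Each is a permutation module modulo one relation. We prove an indecomposability theorem for such quotients over every finite $p$-group other than the dihedral and semidihedral $2$-groups, and we show that it fails for each of these. For cyclic groups we obtain the decomposition of $X_{\ba,d,m}$ for all values of the parameters, an exact criterion for indecomposability, and the classification of the indecomposable members up to isomorphism. For odd $p$ we give an explicit criterion over every $p$-group and realize the modules in Galois theory.
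\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $K/F$ be a cyclic extension of degree $p^n$ with group $G=\langle\sigma\rangle$, and put $R_m=\Z/p^m\Z$. Min\'a\v{c}, Schultz and Swallow \cite{MSS2b} proved that $K^\times/K^{\times p^m}$ is a direct sum of permutation $R_mG$-modules and at most one further summand. Apart from one quadratic case, this summand has the form
\[
X_{\ba,d,m}=\Big\langle y,x_0,\dots,x_{m-1}:\ (\sigma-d)y=\sum_{i=0}^{m-1}p^ix_i,\ \ \sigma^{p^{a_i}}x_i=x_i\Big\rangle .
\]
Here $d\in\Z$ and $\ba\in\{-\infty,0,\dots,n\}^m$, and $a_i=-\infty$ means $x_i=0$.

The main theorem of \cite{MSS2a} is that $X_{\ba,d,m}$ is indecomposable under a list of numerical conditions. That paper also shows that $\ba$ is then an invariant of the module, and it asks whether the conditions are necessary, settling two particular cases. For the modules coming from fields, $d$ is compared with the cyclotomic character in \cite{MSS2c}.

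All of this concerns cyclic groups. We will see that the numerical conditions express a single property, namely that the defining relation lies in no proper direct summand. In this form the theorem makes sense for any $p$-group, and we determine exactly the groups for which it is true.

\subsection{Statement of the main theorems}

Let $G$ be a finite $p$-group, and let $R$ be a commutative artinian local ring whose residue field $k$ has characteristic $p$. A bar denotes reduction to $k$. A permutation module is a finite direct sum of modules $R[G/H]$. For an element $r$ of a permutation module $P$, set
\[
X(P,r)=P/RGr .
\]

\begin{definition*}
We call $r$ \emph{minimal} if it lies in no proper direct summand of $P$, and \emph{almost free} if $\dim_k kG\bar r\ge |G|-1$.
\end{definition*}

The relation $(\sigma-d)y-\sum p^ix_i$ is always almost free. We count the Klein $4$-group as dihedral.

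\begin{theorem}\label{th:main}
For each $R$ and $G$ as above, the following are equivalent.
\begin{enumerate}
\item $X(P,r)$ is indecomposable or zero whenever $r\in P$ is minimal and almost free.
\item $G$ is neither a dihedral nor a semidihedral $2$-group.
\end{enumerate}
\end{theorem}

For these groups, then, any almost free relation yields a permutation module plus at most one other indecomposable summand: pass to a smallest summand of $P$ containing $r$. The bound $|G|-1$ cannot be replaced by $|G|-2$.

For noncyclic groups, the closest earlier result we know is Webb's theorem \cite{Webb} that $\operatorname{rad}kG/\operatorname{soc}kG$ decomposes only if $G$ is dihedral. Up to a Heller shift, this module is $X(P,r)$ for $R=k$ and the particular relation $\sum(\sigma_l-1)y_l-x$, where the $\sigma_l$ minimally generate $G$, the $y_l$ are free and $x$ is fixed by $G$. Our proof does not use that result.

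Now let $G=\langle\sigma\rangle$ have order $p^n>1$. Write $G_a$ for its quotient of order $p^a$, and put $R_mG_{-\infty}=0$ and $U_i=1+p^i\Z$. If $d\notin U_1$ or $a_0=n$, the relation eliminates a free generator and $X_{\ba,d,m}\simeq\bigoplus_iR_mG_{a_i}$. In the remaining cases, define $\delta(a,b)=0$ for $a\ge b\ge0$, and for $0\le a<b$ define
\[
\delta(a,b)=v_p\Big(\sum_{l=0}^{p^{b-a}-1}d^{lp^a}\Big)=
\begin{cases} b-1+v_2(d+1),&p=2,\ a=0,\\ b-a,&\text{otherwise}\end{cases}
\]
(see \cite[Lemma 2.3]{MSS2a}). Call an index $j$ with $a_j\ge0$ \emph{redundant} if $d^{p^{a_j}}\notin U_{j+1}$, or if $\delta(a_i,a_j)\le j-i$ for some $i<j$ with $a_i\ge0$. Let $\ba^\circ$ be obtained from $\ba$ by putting $-\infty$ at every redundant index, and set
\[
\mu(\ba,d)=\min\big(\{m,\ v_p(d^{p^n}-1)\}\cup\{i+\delta(a_i,n):a_i\ge0\}\big).
\]

\begin{theorem}\label{th:cyclic}
Let $d\in U_1$, $a_0<n$ and $\mu=\mu(\ba,d)$.
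\begin{enumerate}
\item If $(p,n,a_0)\ne(2,1,0)$, then $X_{\ba^\circ,d,m}$ is indecomposable and
\[
X_{\ba,d,m}\simeq X_{\ba^\circ,d,m}\oplus\bigoplus_{j\text{ redundant}}R_mG_{a_j}.
\]
Thus $X_{\ba,d,m}$ is indecomposable if and only if no index is redundant.
\item If $(p,n,a_0)=(2,1,0)$, then
\[
X_{\ba,d,m}\simeq R_mG/\big(2^\mu(\sigma-1)\big)\oplus\bigoplus_{j\ge1}R_mG_{a_j},
\]
which is indecomposable if and only if $a_j=-\infty$ for all $j\ge1$.
\item Let also $d'\in U_1$ and $a_0'<n$, and suppose that $X_{\ba,d,m}$ and $X_{\ba',d',m}$ are indecomposable. They are isomorphic if and only if
\[
\ba=\ba',\qquad \mu(\ba',d')=\mu,\qquad d\equiv d'\pmod{p^\mu}.
\]
\end{enumerate}
\end{theorem}

The absence of redundant indices is equivalent to conditions (II), (III) and (V) of \cite[\S4]{MSS2a}. So the sufficiency in (1) is the theorem of that paper, recovered here from Theorem \ref{th:main}. The rest of (1), with (2), answers its question on necessity, and (3) completes its Proposition 5.1.

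For odd $p$ the criterion is just as explicit over an arbitrary group.

\begin{theorem}\label{th:odd}
Let $p$ be odd and let $\sigma_1,\dots,\sigma_s$ minimally generate a finite $p$-group $G\ne1$. Take $d_l\in U_1$, and finitely many pairs $(H_i,n_i)\neq(1,0)$ with $H_i\le G$ and $0\le n_i<m$. Define an $R_mG$-module by
\[
X=\Big\langle y_l,x_i:\ \sum_l(\sigma_l-d_l)y_l=\sum_ip^{n_i}x_i,\ \ hx_i=x_i\ (h\in H_i)\Big\rangle .
\]
Then $X$ is indecomposable if and only if, for every $j$,
\begin{enumerate}
\item[(a)] $\sigma_l\mapsto d_l$ defines a homomorphism $G\to(\Z/p^{n_j+1}\Z)^\times$ that is trivial on $H_j$, and
\item[(b)] $p^{n_j-n_i}<[H_i:H_i\cap gH_jg^{-1}]$ for all $i\ne j$ and $g\in G$.
\end{enumerate}
Moreover, there is a Galois extension $K/F$ with group $G$, with a primitive $p$th root of unity in $F$, such that $K^\times/K^{\times p^m}$ is the direct sum of $X$ and of modules $R_m[G/H]$.
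\end{theorem}

For cyclic $G$ and $m=1$, exceptional summands were realized in \cite{MSSschur}.

\subsection{Outline of paper}

An endomorphism of $X(P,r)$ need not lift to $P$. The obstructions are cocycles, which we study in section \ref{se:cocycles}. Section \ref{se:modules} puts almost free relations in a standard form. In section \ref{se:indec} we lift endomorphisms modulo the radical and deduce indecomposability. Sections \ref{se:cyclic} and \ref{se:odd} prove Theorems \ref{th:cyclic} and \ref{th:odd}. The counterexamples that complete Theorem \ref{th:main} are in section \ref{se:necessity}.

\section{Cocycles modulo the norm}\label{se:cocycles}

For a finite $p$-group $H$, let $I_H$ be the augmentation ideal of $kH$, let $N_H=\sum_{h\in H}h$, and write $[u]$ for the class of $u\in I_H$ in $V_H=I_H/I_H^2$. The map $h\mapsto[h-1]$ identifies $k\otimes H/\Phi(H)$ with $V_H$. Let $W_H\subseteq V_H$ be spanned by the classes of the involutions, so that $W_H=0$ for odd $p$. We write $x_L$ for the trivial coset in $k[H/L]$, and $\varepsilon$ for the sum of the coefficients.

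Recall that $kN_H$ is the socle of $kH$. Hence $N_H\in I_H^2$ if $|H|>2$. Also $N_Hx_L=0$ if $L\ne1$, and $\varepsilon$ vanishes on $k[H/L]^H$ if $L\ne H$. We use two classical facts about $2$-groups \cite[III.11.9, I.14.9]{Huppert}. By Taussky's theorem, a nonabelian $2$-group with abelianization of order $4$ is dihedral, semidihedral or generalized quaternion. Any other noncyclic $2$-group with a cyclic subgroup $\langle x\rangle$ of index $2$ is $\langle x\rangle\rtimes\langle t\rangle$, where $t^2=1$ and $txt^{-1}x^{-1}$ has order at most $2$.

Until the end of the proof of Lemma \ref{le:local}, let $k=\F_p$ and let $H$ be noncyclic. Let $b:H\to kH/kN_H$ be a $1$-cocycle, with representatives $b_h\in kH$. For $g\in H$, the map $h\mapsto b_h(g-1)$ is a cocycle with values in the free module $kH$. So there is $w_g\in kH$, unique modulo $kN_H$, with
\begin{equation}\label{eq:w}
(h-1)w_g=b_h(g-1)\qquad(h\in H).
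\end{equation}
If $M$ is a maximal subgroup containing $g$, then $w_gx_M$ is fixed by $H$. Such an $M$ exists, so $w_g\in I_H$. Since $w_{gg'}\equiv w_gg'+w_{g'}$ modulo $kN_H$, we get a linear map
\[
\beta:V_H\to V_H,\qquad \beta[g-1]=[w_g].
\]

Call a proper subgroup $L\neq1$ \emph{admissible} if some $v\in k[H/L]$ satisfies $(h-1)v=b_hx_L$ for all $h\in H$. Then $\kappa(L):=\varepsilon(v)$ does not depend on $v$. Any maximal subgroup $M\supseteq L$ is admissible, with $\kappa(M)=\kappa(L)$. As $M$ is normal, conjugate admissible subgroups have the same $\kappa$. Adding the coboundary $\lambda(h-1)$ to $b$, for $\lambda\in k$, adds $\lambda$ to $\beta$ and to every $\kappa(L)$.

\begin{lemma}\label{le:local}
If $H$ is neither cyclic nor dihedral, every class in $H^1(H,kH/kN_H)$ contains a cocycle for which $\beta(V_H)\subseteq W_H$, $\beta(W_H)=0$, and $\kappa(L)=0$ for all admissible $L$.
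\end{lemma}

\begin{proof}
Suppose that $p$ is odd. For a maximal subgroup $M$, the fixed elements of $k[H/M]$ lie in $I_{H/M}^2$. Thus $w_gx_M\in I_{H/M}^2$ for $g\in M$, which says that $\beta$ preserves the hyperplane $M/\Phi(H)$. A linear map preserving every hyperplane is scalar, so we may assume $\beta=0$. Let $M$ be admissible, with $v$ as in the definition, and let $\tau\in H\setminus M$. Then $w_\tau x_M-v(\tau-1)$ is fixed in the ring $k[H/M]$. Hence $v(\tau-1)\in I^2_{H/M}$, and $\kappa(M)=0$.

Now let $p=2$. Consider a central extension $\tilde H$ of $H$ by a group $\langle z\rangle$ of order $2$. Tildes denote lifts of elements and preimages of subgroups. A \emph{section} is a subset of $\tilde H$ with one element in each fibre. For sections $S,S'$, let $\Delta(S,S')\in kH$ be the sum of the elements over which they differ. This is compatible with left and right translation, and
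\[
\Delta(S,S')+\Delta(S',S'')=\Delta(S,S''),\qquad\Delta(S,zS)=N_H .
\]
So $b_h=\Delta(S,\tilde hS)$ is a cocycle modulo $kN_H$, and the connecting isomorphism $H^1(H,kH/kN_H)\simeq H^2(H,k)$ takes it to the class of $\tilde H$. We may therefore assume that $b$ has this form. Then $w_g=\Delta(S,S\tilde g)$ satisfies \eqref{eq:w}.

We need two remarks on parity. Let $\pi$ be a permutation of a union $Y$ of fibres that commutes with $z$. Its parity is that of the number of fibres in which $S\cap Y$ and $\pi(S\cap Y)$ differ, since transposing those fibres turns $\pi$ into a permutation acting in the same way on $S\cap Y$ and $zS\cap Y$. Next, translation by an element $x$ on a nontrivial $2$-group, or on a coset of it, is odd exactly when $x$ generates the group.

Let $M$ be maximal in $H$, and let $\chi(u)$ be the sum of the coefficients of $u\in kH$ outside $M$. On $I_H$ this induces the linear form on $V_H$ with kernel $M/\Phi(H)$. For $g\in M$, the values $\chi(w_g)$ and $\chi(b_g)$ are the parities of right and left translation by $\tilde g$ on $\tilde H\setminus\tilde M$. Hence \emph{$\beta$ preserves $M/\Phi(H)$ if and only if $\tilde M$ is noncyclic}. If $M$ is admissible, then $b_gx_M=(g-1)v=0$ for all $g\in M$, so $\tilde M$ is noncyclic.

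The group $\tilde H$ is not dihedral, semidihedral or generalized quaternion, since $H$ would then be dihedral. If every $\tilde M$ is noncyclic, $\beta$ is a scalar $\lambda$. Otherwise $\tilde H=\langle x\rangle\rtimes\langle t\rangle$, where $z\in\langle x\rangle$, $txt^{-1}\in\{x,xz\}$, and $x$ has order at least $8$. The only noncyclic maximal subgroup is then $\langle x^2,t\rangle$, whose image in the plane $V_H$ is the line $W_H$. So $W_H$ is the only $\beta$-stable line. Therefore $\beta$ has a single eigenvalue $\lambda$, and $\beta-\lambda$ has kernel and image $W_H$. In both cases it remains to prove $\kappa(M)=\lambda$ for admissible maximal $M$, for then we subtract $\lambda(h-1)$ from $b$.

Take $\tau\in H\setminus M$. Then $\kappa(M)=\chi(b_\tau)$ and $\lambda=\chi(w_\tau)$, so
\[
\kappa(M)+\lambda=\chi\big(\Delta(\tilde\tau S\tilde\tau^{-1},S)\,\tau\big).
\]
This is the parity of the permutation $\pi$ of $\tilde M$ given by conjugation by $\tilde\tau$. Choose a normal subgroup $A$ of $\tilde H$ of index $2$ in $\tilde M$, and $x\in\tilde M\setminus A$. The commutator $u=x^{-1}\pi(x)$ lies in $A$, and $\pi(xa)=xu\pi(a)$ for $a\in A$. Thus $\pi$ has the parity of translation by $u$ on $A$. If it were odd, $u$ would generate $A\ne1$, which has index $4$ in $\tilde H$. Taussky's theorem rules this out.
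\end{proof}

Dihedral subgroups will be handled by the following lemma.

\begin{lemma}\label{le:group}
Let $L\le H\le G$ be $2$-groups with $H$ dihedral. If the normalizer of $L$ in $G$ lies in $H$, then $G$ is dihedral or semidihedral.
\end{lemma}

\begin{proof}
We use induction on $|G|$, and may assume $H\ne G$. A maximal subgroup $M\supseteq H$ is dihedral or semidihedral by induction. So $\Phi(M)=[M,M]$ is cyclic of index $4$, and each of its nontrivial cosets is either one conjugacy class or the set of generators of a cyclic maximal subgroup. It follows that a subgroup of $M$ is determined up to conjugacy by its order and its image in $M/\Phi(M)$.

If $\tau\in G\setminus M$ acted trivially on $M/\Phi(M)$, then $\tau L\tau^{-1}$ would be conjugate to $L$ in $M$, and an element outside $M$ would normalize $L$. Hence $[G,G]$ properly contains $[M,M]$, and has index $4$ in $G$. Now apply Taussky's theorem, noting that a generalized quaternion group contains no Klein $4$-group.
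\end{proof}

Let $H\le G$, let $\mathcal T\ni1$ be a set of representatives for the cosets $Ht$, and put $T=\sum_{t\in\mathcal T}t$. Right multiplication by $T$ embeds $kH/kN_H$ in $kG/kN_G$ with $kH$-free cokernel. Therefore every class in $H^1(H,kG/kN_G)$ contains a cocycle $c_h=b_hT$.

\begin{lemma}\label{le:cyc}
Let $H\neq1$ be cyclic and let $c:H\to kG/kN_G$ be a cocycle. If $h\mapsto c_hx_H$ is a coboundary in $k[G/H]$, then $c$ is a coboundary.
\end{lemma}

\begin{proof}
Assume $c_h=b_hT$, and let $h$ generate $H$. The coefficient of $x_H$ is $\varepsilon(b_h)$ in $c_hx_H$, and is zero in any $(h-1)v$. So $b_h\in I_H=(h-1)kH$.
\end{proof}

\begin{proposition}\label{pr:cocycle}
Suppose that $G$ is neither dihedral nor semidihedral and that $H\le G$ is noncyclic. Every class in $H^1(H,kG/kN_G)$ contains a cocycle $c$ with the following properties.
\begin{enumerate}
\item If $1\ne D\le G$ and $v\in k[G/D]$ satisfies $(h-1)v=c_hx_D$ for all $h\in H$, then $v\in k[G/D]^H+I_Gx_D$.
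\item There is a linear map $B:V_G\to W_G$ with $B(W_G)=0$ such that, if $g\in G$ and $v\in kG$ satisfy $(h-1)v=c_h(g-1)$ for all $h\in H$, then $v\in I_G$ and $[v]=B[g-1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking coordinates in an $\F_p$-basis of $k$ reduces us to $k=\F_p$. Let $c_h=b_hT$, with $b$ chosen by Lemma \ref{le:local} if $H$ is not dihedral.

(1) If $H$ fixes a point of $G/D$, there is nothing to prove. Otherwise we show $\varepsilon(v)=0$. Let $v'$ be the part of $v$ supported on an orbit $H\xi$, and let $L\ne H$ be the stabilizer of $\xi$ in $H$. There are $f=|D|/|L|$ elements $t\in\mathcal T$ with $tx_D\in H\xi$. For each of them write $tx_D=h_t\xi$ with $h_t\in H$. By \eqref{eq:w},
\[
(h-1)\Big(v'-\sum_tw_{h_t}\xi\Big)=f\,b_h\xi .
\]
If $f>1$, the right side is zero, and $\varepsilon(v')=0$. If $f=1$, take $\xi=tx_D$. Then $L=tDt^{-1}$ is admissible and $\varepsilon(v')=\kappa(L)$. Thus
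\[
\varepsilon(v)=\sum_{t\in\mathcal T,\ tDt^{-1}\le H}\kappa(tDt^{-1}).
\]
If $H$ is not dihedral, every term vanishes. If it is, the normalizer of $D$ permutes these cosets $Ht$ from the right, and the terms are constant on its orbits. By Lemma \ref{le:group}, applied to $tDt^{-1}$, each orbit has even length. So the sum is zero.

(2) Write $tg=h_tt'$ with $h_t\in H$ and $t'\in\mathcal T$. Then
\[
c_h(g-1)=\sum_tb_h(h_t-1)t'=(h-1)\sum_tw_{h_t}t' .
\]
So $v$ differs from $\sum w_{h_t}t'$ by an element of $N_HkG\subseteq I_G^2$. We may thus take $B=\iota\circ\beta\circ\Ver$, where $\Ver:V_G\to V_H$ is the transfer $[g-1]\mapsto\sum_t[h_t-1]$ and $\iota$ is induced by inclusion. Since $W_H=V_H$ for dihedral $H$, the image of $B$ lies in $W_G$ in all cases.

Let $s\in G$ be an involution. Two cosets exchanged by $s$ make opposite contributions to the transfer, so
\[
\Ver[s-1]=\sum_{t\in\mathcal T,\ tst^{-1}\in H}[tst^{-1}-1]\in W_H .
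\]
If $H$ is not dihedral, $\beta$ kills this element. If it is, the sum vanishes by the orbit argument of (1) with $D=\langle s\rangle$.
\end{proof}

\section{Relations in permutation modules}\label{se:modules}

The ring $RG$ is local, and we write $\mm$ for its maximal ideal. Nonzero cyclic modules are therefore indecomposable. Finitely generated modules have finite length, so the Krull--Schmidt theorem applies. Minimality of $r$ says that $RG\to P$, $1\mapsto r$, is left minimal in the sense of \cite[\S I.2]{ARS}, and the next two lemmas are standard in that setting.

\begin{lemma}\label{le:fitting}
If $r\in P$ is minimal, every endomorphism $\phi$ of $P$ fixing $r$ is an automorphism.
\end{lemma}

\begin{proof}
By Fitting's lemma, the image of a high power of $\phi$ is a direct summand. It contains $r$, so it is $P$.
\end{proof}

Let $P=\bigoplus P_j$ with each $P_j$ indecomposable, and write $r=\sum r_j$. Call $P_j$ \emph{removable} if $r_j=\phi(r-r_j)$ for some homomorphism $\phi:\bigoplus_{i\ne j}P_i\to P_j$.

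\begin{lemma}\label{le:remove}
The element $r$ is minimal if and only if no $P_j$ is removable. If $P_j$ is removable, then $X(P,r)\simeq P_j\oplus X\big(\bigoplus_{i\ne j}P_i,\,r-r_j\big)$.
\end{lemma}

\begin{proof}
If $P_j$ is removable, then $r$ lies in the graph of $\phi$, which is a complement to $P_j$. This gives the isomorphism and shows that $r$ is not minimal. Conversely, if $r$ is not minimal, it is killed by a split surjection $\pi$ from $P$ onto an indecomposable module. That module has a local endomorphism ring, so some $\pi|_{P_j}$ is an isomorphism. Take $\phi=-(\pi|_{P_j})^{-1}\pi$.
\end{proof}

For $r\in P$, consider the right ideal
\[
J(r)=\{\phi(r):\phi\in\Hom_{RG}(P,RG)\}.
\]
Composing with maps $RG\to Q$ shows that, for any module $Q$,
\begin{equation}\label{eq:J}
J(r)Q\subseteq\{\phi(r):\phi\in\Hom_{RG}(P,Q)\}.
\end{equation}

\begin{definition*}
Let $P$ be the direct sum of modules $RGx_i=R[G/H_i]$, with $x_i$ the trivial coset, and of free modules $RGy_g$ for $g\in G$. An element
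\[
r=\sum_i\gamma_ix_i+\sum_{g\in G}(g-d_g)y_g\qquad(\gamma_i,d_g\in R)
\]
is \emph{standard} if all $\gamma_i\ne0$, all $\bar d_g=1$, and the ideal $J(r)\cap R$ is generated by the $\gamma_i$ with $H_i=1$.
\end{definition*}

For standard $r$, the annihilator of $\bar r$ kills every $g-1$, and so lies in $kN_G$.

\begin{lemma}\label{le:standard}
If $r\in P_0$ is minimal and almost free, then $r$ is standard for a suitable decomposition of some permutation module $P=P_0\oplus Q$.
\end{lemma}

\begin{proof}
Let $J=J(r)$. The maps $R[G/H]\to RG$, $x_H\mapsto N_H$, remain injective over $k$. Hence the left annihilator of $\bar J$ kills $\bar r$, and has dimension at most $1$. As $kG$ is a Frobenius algebra, $\bar J$ has codimension at most $1$, so $\bar J\supseteq I_G$. By Nakayama's lemma $RG=R+J$. Choose $d_g\in R$ with $g-d_g\in J$, taking $d_g=1$ if $J=RG$. Then $\bar d_g=1$.

Write $r=\sum_{i,g}u_{i,g}\,gx_i$ with $u_{i,g}\in R$, and put $\gamma_i=\sum_gu_{i,g}d_g$. Form $P$ from $P_0$ by adjoining free generators $y_g$, and further free generators $x_i$ whose coefficients $\gamma_i$ are chosen to generate $J\cap R$. Let $r'=\sum\gamma_ix_i+\sum(g-d_g)y_g$. Since $r'\in r+JP$, some map $P_0\to P$ sends $r$ to $r'$, by \eqref{eq:J}. In the other direction, fix $P_0$, kill the new $x_i$, and send $y_g$ to $\sum_iu_{i,g}x_i$. This sends $r'$ to $r$.

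Maps in both directions still exist after we delete from $P$ the summands with $\gamma_i=0$. So $J(r')=J$, and $r'$ is standard. By Lemma \ref{le:fitting} the composite $P_0\to P\to P_0$ is an automorphism, so the first map is a split injection carrying $r$ to $r'$.
\end{proof}

\section{Indecomposability of $X(P,r)$}\label{se:indec}

In this section $G$ is neither dihedral nor semidihedral. We first lift endomorphisms approximately, keeping track of the effect on the relation.

\begin{proposition}\label{pr:lift}
Let $r\in P$ be standard, let $\pi:P\to X=X(P,r)$ be the projection, and let $e$ be an endomorphism of $X$. There are an endomorphism $\tilde e$ of $P$, a scalar $\lambda\in k$ and a linear map $B:V_G\to V_G$ with $B^2=0$, such that $(\pi\tilde e-e\pi)(P)\subseteq\mm X$ and
\[
\tilde e(r)=\sum_j\gamma_ju_jx_j+\sum_gu_gy_g,
\]
where $u_j,u_g\in RG$ satisfy $\varepsilon(\bar u_j)=\lambda$, $\bar u_g\in I_G$ and $[\bar u_g]=(\lambda-B)[g-1]$.
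\end{proposition}

\begin{proof}
Fix $i$, put $H=H_i$, and lift $e\pi(x_i)$ to $v=\sum v_j+\sum v_gy_g$, with $v_j\in RGx_j$ and $v_g\in RG$. For $h\in H$ we have $(h-1)v=c_hr$ for some $c_h\in RG$. The annihilator of $\bar r$ lies in $kN_G$, so $\bar c$ is a cocycle modulo $kN_G$. Replacing $v$ by $v+ur$ replaces $c_h$ by $c_h+(h-1)u$. Thus we may move $\bar c$ freely in its class.

For any choice of $v$, the element $v_j$ is fixed by $H$ modulo $\gamma_j$. Over any coefficient ring, the fixed elements of a permutation module are spanned by orbit sums. So $v_j=v_j'+\gamma_jv_j''$ with $v_j'$ fixed by $H$. Then $\gamma_j\big((h-1)v''_j-c_hx_j\big)=0$. As $\gamma_j\ne0$, we obtain the first of the equations
\begin{equation}\label{eq:components}
(h-1)\bar v_j''=\bar c_hx_j,\qquad (h-1)\bar v_g=\bar c_h(g-1).
\end{equation}
The second comes from the coefficient of $y_g$.

We claim that $v$ can be chosen of the form
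\begin{equation}\label{eq:split}
v=z_i+\sum_j\gamma_jz_{ij}+\sum_gz_{ig}y_g,
\end{equation}
where $z_i\in P^{H}$, $z_{ij}\in\mm x_j$, $\bar z_{ig}\in I_G$, and $[\bar z_{ig}]=B_i[g-1]$ for a linear map $B_i:V_G\to W_G$ vanishing on $W_G$.

If some $H_j=1$, then \eqref{eq:components} shows that $\bar c$ is a coboundary in $kG$ itself, and we may assume $\bar c_h=0$. If all $H_j\ne1$ and $H$ is cyclic, then \eqref{eq:components} for $j=i$ and Lemma \ref{le:cyc} let us assume $\bar c_h\in kN_G$. In both cases, for the new $v$, all right sides in \eqref{eq:components} vanish. So all $\bar v_j''$ and $\bar v_g$ are fixed by $H$. Lifting them to fixed elements gives \eqref{eq:split} with $B_i=0$. In the remaining case all $H_j\neq 1$ and $H$ is noncyclic, and we choose $\bar c$ by Proposition \ref{pr:cocycle}. By part (1), each $v_j''$ is a fixed element plus an element $z_{ij}$ of $\mm x_j$. By part (2), we may take $z_{ig}=v_g$. This proves the claim.

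Define $\tilde e(x_i)=z_i$, and let $\tilde e(y_g)$ be any lift of $e\pi(y_g)$. By \eqref{eq:split}, $\pi\tilde e-e\pi$ takes values in $\mm X$. Since $e\pi(r)=0$, there is $u\in RG$ with
\[
\tilde e(r)=ur-\sum_i\gamma_i\Big(\sum_j\gamma_jz_{ij}+\sum_gz_{ig}y_g\Big).
\]
Take $\lambda=\varepsilon(\bar u)$ and $B=\sum_i\bar\gamma_iB_i$. Then $B^2=0$, because $B$ maps into $W_G$ and vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, $(2)\Rightarrow(1)$]
Let $r\in P_0$ be minimal and almost free, and let $e$ be an idempotent endomorphism of $X_0=X(P_0,r)$. Take $P=P_0\oplus Q$ from Lemma \ref{le:standard}, extend $e$ by zero to $X(P,r)=X_0\oplus Q$, and apply Proposition \ref{pr:lift}. If $\lambda=0$, replace $(e,\tilde e,\lambda,B)$ by $(1-e,1-\tilde e,1,-B)$. The conclusions of the proposition persist, and $e(X_0)\subseteq X_0$ still holds. So we may assume $\lambda\ne0$, and it suffices to show $e(X_0)=X_0$.

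Put $r'=\tilde e(r)$ and $J=J(r)$, so that $J(r')\subseteq J$. As $\lambda-B$ is invertible, the $\bar u_g$ span $V_G$, and hence generate $I_G$ as a right ideal. They lie in $\overline{J(r')}$, so $RG=R+J(r')$. Each $u_j$ is a unit, so $\gamma_j\in J(r')$ whenever $H_j=1$. Thus $J\cap R\subseteq J(r')$, and
\[
J=(J\cap R)+J(r')=J(r').
\]

Replacing each $g$ by $d_g$ shows that $u_j$ is congruent modulo $J$ to a unit $\eta_j$ of $R$. The endomorphism $x_j\mapsto\eta_j^{-1}x_j$, $y_g\mapsto0$ therefore sends $r'$ into $r+JP$. By \eqref{eq:J}, some endomorphism $\psi$ of $P$ has $\psi(r')=r$.

The composite of $\psi\tilde e|_{P_0}$ with the projection to $P_0$ fixes $r$, so it is an automorphism by Lemma \ref{le:fitting}. Hence $\tilde e$ induces an injection $P_0/\mm P_0\to P/\mm P$. Since $e(X_0)\subseteq X_0$ and $r\in P_0$, we have $\tilde e(P_0)\subseteq P_0+\mm P$. So this injection is a bijection of $P_0/\mm P_0$. Consequently $e$ is surjective on $X_0/\mm X_0$, and Nakayama's lemma gives $e(X_0)=X_0$.
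\end{proof}

\section{Decomposition and uniqueness for $X_{\ba,d,m}$}\label{se:cyclic}

Let $G=\langle\sigma\rangle$, $d\in U_1$ and $a_0<n$, and omit the indices with $a_i=-\infty$. Then $X_{\ba,d,m}=X(P,r)$ for
\[
P=R_mGy\oplus\bigoplus_iR_mG_{a_i}x_i,\qquad r=(\sigma-d)y-\sum_ip^ix_i .
\]
The images of $1$ under homomorphisms $R_mG_a\to R_mG_b$ form the unit ideal if $a\ge b$. If $a<b$, they form the ideal generated by $\sum_{l<p^{b-a}}\sigma^{lp^a}$. Modulo $\sigma-d$, the ideal is generated by $p^{\delta(a,b)}$ in either case, where $p^\infty=0$.

\begin{proof}[Proof of Theorem \ref{th:cyclic}]
(1) The images of $r+p^jx_j$ in $R_mG_{a_j}$ form an ideal containing $\sigma-d$. The quotient by it is $\Z/p^t\Z$, where $t$ is the least of $m$, $v_p(d^{p^{a_j}}-1)$, and the numbers $i+\delta(a_i,a_j)$ for $i\ne j$. So the summand generated by $x_j$ is removable exactly when $t\le j$, that is, when $j$ is redundant. Redundancy of $j$ does not involve larger indices. Applying Lemma \ref{le:remove} to the redundant indices in decreasing order gives the stated decomposition.

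The vector $\ba^\circ$ has no redundant index. The summand $R_mGy$ is not removable either. Indeed, $p^n-p^{a_0}\ge2$ if $a_0\ge0$, so all images of $\sum p^ix_i$ in $R_mG$ lie in $(p,(\sigma-1)^2)$, and $\sigma-d$ does not. The relation of $X_{\ba^\circ,d,m}$ is therefore minimal. The module maps onto $\F_p$ by $y\mapsto1$, $x_i\mapsto0$, so it is indecomposable by Theorem \ref{th:main}.

(2) Here $(\sigma-1)(\sigma-d)=-(1+d)(\sigma-1)$. Eliminating $x_0$ leaves the other summands of $P$ and the single relation
\[
(\sigma-1)\Big((1+d)y+\sum_{a_i=1}2^ix_i\Big)=0 .
\]
The coefficients inside the large parentheses generate $2^\mu R_m$. So an $R_m$-linear change of the free generators turns the relation into $2^\mu(\sigma-1)y'=0$.

(3) Assume the three conditions. If $(p,n,a_0)=(2,1,0)$, apply (2). Otherwise the two relations $r,r'$ are minimal elements of the same $P$. We have $J(r)=(\sigma-d,p^\mu)=J(r')$, and this ideal contains $d-d'$. By \eqref{eq:J}, endomorphisms of $P$ carry $r$ to $r'$ and $r'$ to $r$. They are automorphisms by Lemma \ref{le:fitting}, so the quotients are isomorphic.

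Conversely, suppose that the modules are isomorphic. We prove $\ba=\ba'$ by induction on $m$, following the method of \cite[Proposition 5.1]{MSS2a}. For $m=1$ the dimension $p^{a_0}+1$ determines $a_0$, where $p^{-\infty}=0$. For $m>1$, reduction modulo $p^{m-1}$ gives $A\oplus C\simeq A'\oplus C'$, where
\[
A=X_{(a_0,\dots,a_{m-2}),d,m-1},\qquad C=R_{m-1}G_{a_{m-1}},
\]
and likewise for $A',C'$. Both $A$ and $A'$ are indecomposable by (1) and (2). If $A\not\simeq A'$, then $A\simeq C'$ and $A'\simeq C$. The finite entries of $\ba$ increase strictly, so
\[
p^{a'_{m-1}}=\dim A/pA\le1+\sum_{i<m-1}p^{a_i}\le p^{a_{m-1}} .
\]
By symmetry $a_{m-1}=a'_{m-1}$, whence $A\simeq A'$ after all. Thus $A\simeq A'$ and $C\simeq C'$, and $\ba=\ba'$.

Let $E$ be the free $R_m$-module $R_my\oplus\bigoplus R_mG_{a_i}x_i$, with $\sigma$ extended to a linear operator by $\sigma y=dy+\sum p^ix_i$. Then $X_{\ba,d,m}=E/(\sigma^{p^n}-1)E=E/R_m\omega$, where
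\[
\omega=(\sigma^{p^n}-1)y=(d^{p^n}-1)y+\sum_ip^i\Big(\sum_{l=0}^{p^{n-a_i}-1}d^{lp^{a_i}}\Big)\frac{\sigma^{p^{a_i}}-d^{p^{a_i}}}{\sigma-d}\,x_i .
\]
The fraction is a monic polynomial of degree $p^{a_i}-1$, so the coordinates of $\omega$ generate $p^\mu R_m$. Hence $X_{\ba,d,m}$ has order $|E|p^{\mu-m}$, which together with $\ba$ determines $\mu$. Its reduction modulo $p^\mu$ is the free $R_\mu$-module $E/p^\mu E$. On it $\sigma$ has trace $d+\#\{i:a_i=0\}$, which determines $d$ modulo $p^\mu$.
\end{proof}

\section{Groups of odd order}\label{se:odd}

\begin{proof}[Proof of Theorem \ref{th:odd}]
Write $X=X(P,r)$ with $r=\sum(\sigma_l-d_l)y_l-\sum p^{n_i}x_i$. The annihilator of $\bar r$ is $\F_pN_G$, so $r$ is almost free. Since $p$ is odd, all images of $p^{n_i}x_i$ in $R_mG$ reduce into $I_G^2$. The classes $[\sigma_l-1]$ are independent, so no $R_mGy_l$ is removable. The module $X$ is nonzero, and stays so when an $x_j$ is omitted. By Lemma \ref{le:remove} and Theorem \ref{th:main}, it is indecomposable exactly when no $P_j=R_m[G/H_j]$ is removable.

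The images of $r+p^{n_j}x_j$ in $P_j$ form the subgroup
\[
\sum_l(\sigma_l-d_l)P_j+\sum_{i\ne j}p^{n_i}P_j^{H_i}.
\]
The first sum is a submodule, and the quotient by it is $\Z/p^t\Z$ via $gx_j\mapsto\theta(g)$. Here $t\le m$ is maximal such that $\sigma_l\mapsto d_l$ defines a character $\theta$ of $G$ modulo $p^t$ that is trivial on $H_j$. For odd $p$, the sum of the elements of a $p$-subgroup of $(\Z/p^t\Z)^\times$ is congruent to its order. So the sum over the $H_i$-orbit of $gx_j$ maps to $\theta(g)[H_i:H_i\cap gH_jg^{-1}]$. Therefore $p^{n_j}x_j$ lies outside the displayed subgroup exactly when (a) and (b) hold for $j$.

For the last assertion we use twisted multiplicative invariants, as in Saltman \cite{Saltman}. Lift $P$ to a permutation $\Z G$-lattice $\hat P$ and $r$ to $\hat r\in\hat P$. Let $M$ be the quotient of
\[
(\hat P\oplus\Z Gy\oplus\Z Gy')/\Z G(\hat r+p^my)
\]
by its torsion prime to $p$. The relation generates a free module, so the long exact sequence gives $H^1(H,M)=0$ for all $H\le G$. Also $G$ acts faithfully on $M$, and $M/p^mM\simeq X\oplus(R_mG)^2$. By the snake lemma, the elements of $M$ killed by $p$ form a group isomorphic to the annihilator of $\bar r$. So the torsion subgroup $C$ of $M$ is cyclic, of order $p^\nu>1$.

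The group $G$ acts on $C$ through the image of $U_u$ in $(\Z/p^\nu\Z)^\times$, for some $1\le u\le\nu$. Choose a prime $\ell\in U_u\setminus U_{u+1}$, and let $E$ be the extension of $\F_\ell$ of degree $p^{\nu-u}$. The Sylow $p$-subgroup of $E^\times$ has order $p^\nu$, and the Galois group of $E/\F_\ell$ acts on it faithfully as the image of $U_u$. Identify it with $C$, and let $G$ act on $E$ compatibly.

Then $G$ acts faithfully on $A=E\otimes_{\Z[C]}\Z[M]$, a Laurent polynomial ring over $E$. Its unit group is the product of $M$ and a finite $G$-module of order prime to $p$. Let $K$ be the fraction field of $A$, and let $F=K^G$, which contains the $p$th roots of unity in $\F_\ell$. By unique factorization, $K^\times/A^\times$ is a direct sum of modules $\Z[G/H]$. Since
\[
\operatorname{Ext}^1_{\Z G}(\Z[G/H],A^\times)=H^1(H,A^\times)=0,
\]
we get $K^\times\simeq A^\times\oplus K^\times/A^\times$. Now pass to $p^m$th power classes.
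\end{proof}

\section{Necessity of conditions}\label{se:necessity}

We finish by showing that the excluded groups are true exceptions, over every coefficient ring.

\begin{proof}[Proof of Theorem \ref{th:main}, $(1)\Rightarrow(2)$]
Let $G=\langle\rho,s\rangle$ be dihedral or semidihedral. Here $\rho$ has order $2\ell$, $s^2=1$, and with $z=\rho^\ell$ we have $s\rho s=\rho^{-1}$ in the first case and $s\rho s=z\rho^{-1}$, $\ell\ge4$, in the second. Put $q=\rho s$, so that $q^2$ is $1$ or $z$ respectively. Let $H=\langle s,z\rangle$, and take
\[
P=RGy_1\oplus RGy_2\oplus R[G/H],\qquad r=(s+1)y_1+(q+1)y_2-x_H .
\]
The elements $s,q$ minimally generate $G$, so $r$ is almost free. Since $N_H\in I_G^2$, neither free summand is removable. Nor is $R[G/H]$, because $s+1$ and $q+1$ lie in $\mm$. Thus $r$ is minimal.

Put $\omega=(q+1)y_2$ and eliminate $x_H$. Then $X(P,r)$ has generators $y_1,y_2$ and relations
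\[
(s-1)\omega=0,\qquad (z-1)(s+1)y_1+(z-1)\omega=0 .
\]
We claim that the first relation implies $(z-1)\omega=(z-1)(s+1)uy_2$ for some $u\in RG$. It gives $(\rho-1)\omega=(q-1)\omega=(q^2-1)y_2$. In the dihedral case $\rho$ therefore fixes $\omega$, and we take $u=0$. In the semidihedral case let $u=1+\rho+\dots+\rho^{\ell/2-1}$ and
\[
\eta=(\rho^{\ell/2}-1)\omega=(z-1)uy_2 .
\]
We have $z\eta=-\eta$ and $s\rho^{\ell/2}s=z\rho^{\ell/2}$. Hence
\[
s\eta=(z\rho^{\ell/2}-1)\omega=-\eta+(z-1)\omega,
\]
which proves the claim.

In terms of $y_1'=y_1+uy_2$ and $y_2$, the relations become $(z-1)(s+1)y_1'=0$ and $(s-1)(q+1)y_2=0$. So $X(P,r)$ is the direct sum of two nonzero cyclic modules.
\end{proof}

Finally, the bound in the definition of almost free cannot be lowered, even for cyclic groups. Let $p$ be odd, let $G=\langle\sigma\rangle$ have order $p^2$, and put $t=\sigma-1$. The element $r=t^2y+tx$ of $P=\F_pGy\oplus\F_pG_1x$ generates a module of dimension $|G|-2$, and it is minimal by Lemma \ref{le:remove}. Yet $X(P,r)$ is the direct sum of the modules generated by $x+ty$ and by $y$, of dimensions $1$ and $p+1$.

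\begin{thebibliography}{9}

\bibitem{ARS} {\sc M.~Auslander}, {\sc I.~Reiten}, {\sc S.~Smal\o}. \emph{Representation theory of Artin algebras}. Cambridge: Cambridge University Press, 1995.

\bibitem{Huppert} {\sc B.~Huppert}. \emph{Endliche Gruppen I}. Berlin: Springer-Verlag, 1967.

\bibitem{MSS2a} {\sc J.~Min\'a\v{c}}, {\sc A.~Schultz}, {\sc J.~Swallow}. On the indecomposability of a remarkable new family of modules appearing in Galois theory. arXiv:2105.13408.

\bibitem{MSS2b} {\sc J.~Min\'a\v{c}}, {\sc A.~Schultz}, {\sc J.~Swallow}. Galois module structure of the units modulo $p^m$ of cyclic extensions of degree $p^n$. arXiv:2105.13216.

\bibitem{MSS2c} {\sc J.~Min\'a\v{c}}, {\sc A.~Schultz}, {\sc J.~Swallow}. Arithmetic properties encoded in the Galois module structure of $K^\times/K^{\times p^m}$. arXiv:2105.13221.

\bibitem{MSSschur} {\sc J.~Min\'a\v{c}}, {\sc A.~Schultz}, {\sc J.~Swallow}. Cyclic algebras, Schur indices, norms, and Galois modules. arXiv:math/0410536.

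\bibitem{Saltman} {\sc D.~Saltman}. Twisted multiplicative field invariants, Noether's problem, and Galois extensions. \emph{J.~Algebra} {\bf 131} (1990), 535--558.

\bibitem{Webb} {\sc P.~Webb}. The Auslander--Reiten quiver of a finite group. \emph{Math.~Z.} {\bf 179} (1982), 97--121.

\end{thebibliography}
\end{document}
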